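\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Random Euler products for automorphic $L$-functions]
{A short proof of Mine's theorems on random Euler products for automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mine compared the values of $L$-functions of weight two newforms of prime level with a random Euler product.
He obtained a continuous density function, limit formulas for mean values, and discrepancy bounds.
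We give a short proof of all three results.
The comparison is made by applying Taylor's theorem directly to a smoothed indicator function, so that neither complex moments nor a two-dimensional Fourier inequality is needed.
A single argument gives the discrepancy bound at every point of the half-plane $\RE(s)>1/2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

Bohr--Jessen \cite{BJ} showed that, for fixed $\sigma>1/2$, the values $\log\zeta(\sigma+it)$ with $|t|\leq T$ have a limiting distribution as $T\to\infty$, and that this distribution has a continuous density.
The limit is the law of the logarithm of $\prod_p(1-X_pp^{-\sigma})^{-1}$, where the $X_p$ are independent and uniform on the unit circle.
For $1/2<\sigma<1$, Lamzouri--Lester--Radziwi{\l\l} \cite{LLR} proved that the convergence takes place at the rate $O((\log T)^{-\sigma})$, uniformly over rectangles.
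Mine \cite{Mine} established the counterparts of these results for $L$-functions of cusp forms in the level aspect.
The aim of this paper is to prove his three theorems by a more direct argument.

We first describe the random model.
Let $\Theta=(\Theta_p)$ be independent random variables with values in $[0,\pi]$, indexed by the primes.
We assume that
\begin{gather}\label{eqTheta}
\E[\cos\Theta_p]\ll_\epsilon p^{-\frac12+\epsilon}
\quad\text{and}\quad
\E[(\cos\Theta_p)^2]\geq\delta
\end{gather}
for every $\epsilon>0$ and some constant $\delta>0$.
Throughout the paper, $s=\sigma+it$ is fixed and $\sigma>1/2$.
The random Euler product $L(s,\Theta)=\prod_p(1-2(\cos\Theta_p)p^{-s}+p^{-2s})^{-1}$ has the logarithm
\[
\log L(s,\Theta)=\sum_p\lambda_p,
\qquad
\lambda_p=\sum_{m=1}^\infty\frac{2\cos(m\Theta_p)}{mp^{ms}},
\]
and the sum over $p$ converges almost surely; see Lemma \ref{lemRS}.
Put $\K=\mathbb{C}$ if $t\neq0$ and $\K=\mathbb{R}$ if $t=0$, so that $\log L(s,\Theta)\in\K$.
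We identify $\K$ with the Euclidean space $\mathbb{R}^d$, where $d=2$ or $1$, and write $|dw|$ for $(2\pi)^{-d/2}$ times its Lebesgue measure.

\begin{theorem}\label{thmPDF}
Under \eqref{eqTheta}, there is a continuous function $\mathcal{M}_s(\,\cdot\,,\Theta):\K\to\mathbb{R}_{\geq0}$ such that every Borel set $A\subset\K$ satisfies
\[
\PP(\log L(s,\Theta)\in A)=\int_A\mathcal{M}_s(w,\Theta)\,|dw|.
\]
\end{theorem}

\subsection{The value-distributions of automorphic $L$-functions}\label{sec1.1}

For a sequence $\theta=(\theta_p)$ of angles, let $a(n,\theta)$ be the multiplicative function with $a(p^m,\theta)=U_m(\cos\theta_p)$, where the $U_m$ are the Chebyshev polynomials of the second kind.
Put $b(p^m,\theta)=2\cos(m\theta_p)/m$ for $m\geq1$, and $b(n,\theta)=0$ for all other $n$.

For a prime $q$, let $B_2(q)$ be the set of normalized primitive cusp forms of weight $2$ for $\Gamma_0(q)$.
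Each $f\in B_2(q)$ has an entire $L$-function, whose critical line we place at $\RE(w)=1/2$.
For $\RE(w)>1$ we write
\[
L(w,f)=\sum_{n=1}^\infty\frac{a(n,f)}{n^w}
\quad\text{and}\quad
\log L(w,f)=\sum_{n=2}^\infty\frac{b(n,f)}{n^w}.
\]
Deligne's theorem provides angles $\theta(f)=(\theta_p(f))_{p\neq q}$ with $a(n,f)=a(n,\theta(f))$ and $b(n,f)=b(n,\theta(f))$ for $q\nmid n$.
The bound $|b(p^m,f)|\leq2/m$ also holds for $p=q$.
Let $B_2'(q,s)$ consist of the forms for which $L(w,f)$ has no zero on the half-line $s+[0,\infty)$.
For these forms, $\log L(s,f)\in\K$ is defined by continuation along that half-line.

The forms are counted with weights $\omega_q(f)\geq0$.
We assume that there are absolute constants $\alpha,\beta>0$ and $A_0\geq0$ such that
\begin{gather}
\sum_{f\in B_2(q)}\omega_q(f)a(n,f)=\E[a(n,\Theta)]+O(n^\alpha q^{-\beta})
\qquad(q\nmid n),\label{eqTrace}\\
\max_{f\in B_2(q)}\omega_q(f)\ll q^{-1}(\log q)^{A_0}.\label{eqWeight}
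\end{gather}
The standard examples are the harmonic weights with the Sato--Tate measure, and the uniform weights with the $p$-adic Plancherel measures; see \cite[Example 1.2]{Mine}.

\begin{theorem}\label{thmMV}
Assume \eqref{eqTheta}, \eqref{eqTrace}, and \eqref{eqWeight}.
Then
\begin{gather}\label{eqMV}
\lim_{\substack{q\to\infty\\ q\text{ {\rm prime}}}}
\sum_{f\in B_2'(q,s)}\omega_q(f)\Phi(\log L(s,f))
=\int_\K\Phi(w)\mathcal{M}_s(w,\Theta)\,|dw|
\end{gather}
for each of the following test functions $\Phi$ on $\K$.
\begin{itemize}
\item[$(\mathrm{i})$]
For every $\sigma>1/2$: bounded continuous functions, and indicator functions of Borel sets whose boundary has Lebesgue measure zero.
\item[$(\mathrm{ii})$]
For $\sigma>1$: all continuous functions.
\item[$(\mathrm{iii})$]
For $\sigma=1$, and for $1/2<\sigma<1$ under the Grand Riemann Hypothesis {\rm(GRH)} for the functions $L(w,f)$: continuous functions with $\Phi(w)\ll e^{a|w|}$ for some $a>0$.
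\end{itemize}
\end{theorem}

The speed of convergence is measured by the discrepancy
\[
D_s(q,\Theta,\omega_q)
=\sup_Q\Bigg|\sum_{f\in B_2'(q,s)}\omega_q(f)1_Q(\log L(s,f))
-\int_Q\mathcal{M}_s(w,\Theta)\,|dw|\Bigg|,
\]
where $Q\subset\K$ ranges over all products of $d$ intervals.

\begin{theorem}\label{thmDB}
Assume \eqref{eqTheta}, \eqref{eqTrace}, and \eqref{eqWeight}.
Then, as $q\to\infty$,
\begin{gather}\label{eqDB}
D_s(q,\Theta,\omega_q)\ll
\begin{cases}
(\log q)^{-1}\log\log q&\text{if $\sigma>1$},\\
(\log q)^{-1}\log\log q\,\log\log\log q&\text{if $\sigma=1$},\\
(\log q)^{-\sigma}&\text{if $1/2<\sigma<1$}.
\end{cases}
\end{gather}
Apart from the absolute constants in the hypotheses, the implied constant depends only on $s$ and $\Theta$.
\end{theorem}

These statements contain Theorems 1.1, 1.3, and 1.4 of \cite{Mine}, and they go slightly further in two respects.
The last two theorems are proved there under the assumption that $\E[a(n,\Theta)]=0$ for all non-squares $n$, which is stronger than the first condition in \eqref{eqTheta}.
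Also, for $\sigma=1$ and $t\neq0$, the unconditional limit formula there is restricted to test functions of polynomial growth.
In Remark \ref{remSharp} we show in addition that the factor $\log\log q$ can be removed when $\sigma>1$.

\subsection{Notes on related results}\label{sec1.2}

For $s=1$ and the harmonic weights, \eqref{eqDB} is due to Cogdell--Michel \cite[Corollary 1.16]{CM}.
The proof of the general case in \cite{Mine} follows \cite{LLR} and passes through complex moments.
After replacing $\log L(s,f)$ by a Dirichlet polynomial, one discards the forms for which this polynomial is large, using an inequality of large sieve type.
One then truncates two exponential series, estimates the resulting cross terms, and puts the discarded forms back.
Finally one applies Sadikova's two-dimensional form of Esseen's inequality, whose integrals need separate estimates near the axes.
Nakai's recent work \cite{Nakai} on shifts of $\zeta(s)$ treats complex moments in a similar way.

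For $L$-functions in $t$-aspect, Lee \cite[Proposition 3.1]{Lee} reaches the characteristic function more quickly, by bounding the Taylor remainder of $e^{ix}$ by an even moment.
This is the closest argument to ours that we know in value-distribution theory.
In it, the passage from the characteristic function to rectangles remains a separate step, and a large deviation estimate is required as well.
A more elaborate truncation is used by Dong--Feng--Wang \cite{DFW}, who obtain sharper bounds for quadratic characters under GRH.

We apply Taylor's theorem to the test function itself.
The indicator function of a quadrant, smoothed by the Fej\'er kernel at scale $1/R$, has all derivatives of order $j$ bounded by $R^j$.
Hence, if two distributions have nearly the same moments up to order $2k$, their $L^{2k}$-norms are $O(V)$, and one of them has bounded marginal densities, then their distribution functions differ by $O(V/k)$.
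In our problem one can take $k\asymp\pi(\log q)$ and $V=\sum_{p\leq\log q}p^{-\sigma}$.
Thus the three cases of \eqref{eqDB} are the orders of magnitude of one quantity, the average of $p^{-\sigma}$ over the primes $p\leq\log q$.

Band-limited smoothing followed by Taylor's theorem is the ``FT-mollification'' of Kane--Nelson--Woodruff \cite{KNW} and Diakonikolas--Kane--Nelson \cite{DKN}, who used it for random variables with limited independence.
We remove the smoothing by the classical monotonicity argument of Esseen \cite{Esseen}.
The auxiliary lemmas are also variants of known ones.
The splitting of the primes in Lemma \ref{lemRS} is as in \cite{Lamzouri,LLR}, Lemma \ref{lemDP} is a smoothed form of \cite[Lemma 8.2]{GS} and \cite[Lemma 4.4]{CM}, and Lemma \ref{lemIM} replaces the computations with Hecke relations in \cite[Section 3.1]{Mine}.
All three are proved below.
The facts about $L(w,f)$ that we quote are listed in Section \ref{sec2.2}; they also underlie the proof in \cite{Mine}.

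\vspace{\baselineskip}

Section \ref{sec2} states three key propositions, proves the first, and reduces $\log L$ to a short Dirichlet polynomial.
In Section \ref{sec3} we compare the integral moments of this polynomial and obtain the other two propositions.
The theorems are deduced in Section \ref{sec4}.

\section{Key propositions}\label{sec2}

The letters $c$ and $C$ denote positive constants which may change from one occurrence to the next.
They and all implied constants may depend on $s$ and on the constants in the hypotheses.
The first proposition concerns only the random model.

\begin{proposition}\label{propUB}
Assume \eqref{eqTheta}.
For all $z\in\K$ with $|z|$ sufficiently large,
\[
\left|\E\left[\exp(i\langle z,\log L(s,\Theta)\rangle)\right]\right|
\leq\exp\left(-c\frac{|z|^{1/\sigma}}{\log|z|}\right).
\]
\end{proposition}

Whenever cusp forms are involved, we assume \eqref{eqTheta}--\eqref{eqWeight} and take $q$ to be a large prime.
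By \eqref{eqTrace} with $n=1$, the total weight is $1+O(q^{-\beta})$.
Dividing $\omega_q$ by it gives a probability measure $\PP_q$ on $B_2(q)$, with expectation $\E_q$.
Since $|a(n,\theta)|$ is at most the number $\tau(n)$ of divisors of $n$, we have
\begin{gather}\label{eqTrace2}
\E_q[a(n,f)]=\E[a(n,\Theta)]+O(\tau(n)n^\alpha q^{-\beta})
\qquad(q\nmid n).
\end{gather}
We set $\log L(s,f)=0$ for $f\notin B_2'(q,s)$, and put
\[
V=\sum_{p\leq\log q}p^{-\sigma},
\qquad
R_\sigma(q)=\frac{\log q}{V\log\log q}.
\]
By Chebyshev's estimates, $V$ has order $1$, $\log\log\log q$, or $(\log q)^{1-\sigma}/\log\log q$ according as $\sigma>1$, $\sigma=1$, or $\sigma<1$.
Therefore $1/R_\sigma(q)$ has the order of the right-hand side of \eqref{eqDB}.

\begin{proposition}\label{propTF}
There is a constant $c_1>0$ with the following property.
Put $R=c_1R_\sigma(q)$, and let $\phi:\mathbb{R}^d\to\mathbb{C}$ be a smooth function such that
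\begin{gather}\label{eqDer}
|\partial^\nu\phi(w)|\leq R^{|\nu|}
\quad\text{for all $w\in\mathbb{R}^d$ and $\nu\in\mathbb{Z}_{\geq0}^d$}.
\end{gather}
Then, uniformly in $\phi$,
\[
\E_q[\phi(\log L(s,f))]=\E[\phi(\log L(s,\Theta))]+O\left(\frac1{\log q}\right).
\]
\end{proposition}

The last proposition is needed only for unbounded test functions.

\begin{proposition}\label{propEM}
Suppose that $\sigma=1$ or that GRH holds.
Then, for every fixed $a>0$, we have $\E_q[\exp(a|\log L(s,f)|)]\ll_a1$.
\end{proposition}

\subsection{Proof of Proposition \ref{propUB}}\label{sec2.1}

The expectation is the product of the numbers $\E[e^{iX_p}]$, where $X_p=\langle z,\lambda_p\rangle$, and each factor has modulus at most $1$.
The series for $\lambda_p$ gives $|X_p|\leq7|z|p^{-\sigma}$ and
\begin{gather}\label{eqXp}
X_p=2|z|p^{-\sigma}\left(\cos\Theta_p\cos(t\log p+\arg z)+O(p^{-\sigma})\right).
\end{gather}
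Let $x$ be the least real number with $x\geq(7|z|)^{1/\sigma}$ and $t\log x+\arg z\in\pi\mathbb{Z}$.
If $t=0$, the second condition is automatic because $z$ is real.
In either case $x\asymp|z|^{1/\sigma}$.

Consider the primes $x<p\leq\gamma x$, where $\gamma=\exp(1/(1+|t|))$.
For them we have $|X_p|\leq1$, $|z|p^{-\sigma}\gg1$, and $|\cos(t\log p+\arg z)|\geq\cos1$.
When $|z|$ is large, \eqref{eqTheta} gives $\Var(\cos\Theta_p)\geq\delta/2$, and so $\Var(X_p)\gg1$ by \eqref{eqXp}.
Let $X_p'$ be an independent copy of $X_p$.
Since $\cos u\leq1-u^2/3$ for $|u|\leq2$,
\[
|\E[e^{iX_p}]|^2=\E[\cos(X_p-X_p')]\leq1-\tfrac23\Var(X_p)\leq e^{-c}.
\]
By the prime number theorem there are $\gg x/\log x$ such primes, and the proposition follows.
\qed

\subsection{Preliminaries for Propositions \ref{propTF} and \ref{propEM}}\label{sec2.2}

We fix the parameters
\[
\eta=\min\left\{\tfrac12,\tfrac13\left(\sigma-\tfrac12\right)\right\},
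\qquad
Y=(\log q)^{3/\eta}.
\]
For $2\leq y\leq Y$, define the $\K$-valued Dirichlet polynomial
\[
S_y(\theta)=\sum_{n\leq y}\left(1-\frac ny\right)\frac{b(n,\theta)}{n^s}.
\]
As $Y<q$, we may write $S_y(f)=S_y(\theta(f))$.
We abbreviate $S_Y$ to $S$.

On the random side, one lemma supplies every estimate we need.
We write $\|Z\|_r=\E[|Z|^r]^{1/r}$.
Hoeffding's inequality \cite[Theorem 2]{Hoeffding}, applied to real and imaginary parts, states that a finite sum $W$ of independent complex random variables $W_p$ with mean zero and $|W_p|\leq w_p$ satisfies $\PP(|W|\geq u)\leq4\exp(-u^2/(4\sum w_p^2))$.
Integrating, we get
\begin{gather}\label{eqHoef}
\|W\|_{2j}\ll\Big(j\sum w_p^2\Big)^{1/2}\qquad(j\geq1)
\end{gather}
with an absolute constant.
By Fatou's lemma, this extends to almost surely convergent series.

\begin{lemma}\label{lemRS}
Let $\kappa>1/2$, and let $r(n)$ be complex numbers with $|r(n)|\leq n^{-\kappa}$.
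Then $Z=\sum_p\sum_{m\geq1}r(p^m)b(p^m,\Theta)$ converges almost surely, and
\[
\|Z\|_{2j}\ll_\kappa\sum_{p\leq x}p^{-\kappa}+\Big(j\sum_{p>x}p^{-2\kappa}\Big)^{1/2}
\]
for all $x\geq2$ and $j\geq1$.
In particular, $\|Z\|_{2j}\ll_\kappa\sqrt j$.
\end{lemma}

\begin{proof}
The inner sums $Z_p$ are independent and satisfy $|Z_p|\leq7p^{-\kappa}$.
By \eqref{eqTheta}, $\E[Z_p]\ll_\epsilon p^{-\kappa-1/2+\epsilon}+p^{-2\kappa}$, so $\sum_p|\E[Z_p]|\ll_\kappa1$.
The variances are summable too, and Kolmogorov's theorem gives the convergence.
Now write
\[
Z=\sum_{p\leq x}Z_p+\sum_{p>x}\E[Z_p]+\sum_{p>x}(Z_p-\E[Z_p]).
\]
The first two sums are $O_\kappa(\sum_{p\leq x}p^{-\kappa})$, and \eqref{eqHoef} applies to the third.
\end{proof}

The coefficient of $b(n,\Theta)$ in $\log L(s,\Theta)-S(\Theta)$ has modulus $\min\{1,n/Y\}n^{-\sigma}\leq Y^{-\eta}n^{-(\sigma-\eta)}$.
Hence the lemma with $\kappa=\sigma-\eta$ gives
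\begin{gather}\label{eqTail}
\|\log L(s,\Theta)-S(\Theta)\|_2\ll Y^{-\eta}=(\log q)^{-3}.
\end{gather}

On the arithmetic side we use the following known facts, which are uniform in $q$ and $f\in B_2(q)$.
The third is needed only for Proposition \ref{propEM} with $\sigma=1$.
\begin{itemize}
\item[(L1)]
\emph{The convexity bound} \cite[Section 5.2]{IK}.
For $\RE(w)\geq1/2$ and $\epsilon>0$,
\[
L(w,f)\ll_\epsilon\left(q(1+|\IM w|)^2\right)^{\frac12\max\{1-\RE w,\,0\}+\epsilon}.
\]
\item[(L2)]
\emph{The zero density estimate} of Kowalski--Michel \cite[Theorem 4]{KM}, in a weak form.
For each $\sigma_0>1/2$ there are $c,C>0$ such that, for $T\geq2$, only $O_{\sigma_0}(T^Cq^{1-c})$ of the functions $L(w,f)$ have a zero with $\RE(w)\geq\sigma_0$ and $|\IM w|\leq T$.
\item[(L3)]
\emph{The zero-free region} \cite[Theorem 5.39]{IK}, \cite[Theorem C]{HR}.
There is an absolute $c>0$ such that $L(w,f)\neq0$ for $\RE(w)\geq1-c/\log(q(|\IM w|+2))$.
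\end{itemize}

\begin{lemma}\label{lemDP}
There is a set $\mathcal{E}\subset B_2(q)$ with $\PP_q(\mathcal{E})\ll q^{-c}$, which is empty under GRH, such that every $f\notin\mathcal{E}$ belongs to $B_2'(q,s)$ and satisfies
\[
\log L(s,f)=S_y(f)+O(y^{-\eta}\log q)\qquad(2\leq y\leq Y).
\]
\end{lemma}

\begin{proof}
Put $T=Y^2$.
Let $\mathcal{E}$ be the set of $f$ for which $L(w,f)$ has a zero in the half-strip $\RE(w)\geq\sigma-2\eta$, $|\IM w-t|\leq2T$.
Since $\sigma-2\eta>1/2$, this set is empty under GRH.
Since $T$ is a fixed power of $\log q$, (L2) and \eqref{eqWeight} give $\PP_q(\mathcal{E})\ll q^{-c}$.

Let $f\notin\mathcal{E}$.
Then $f\in B_2'(q,s)$, and $\log L(w,f)$ is holomorphic on the half-strip, where its real part is at most $C\log q$ by (L1).
It is $O(1)$ at the points $s+1+iv$.
Apply the Borel--Carath\'eodory inequality to the discs of radii $1+\eta$ and $1+2\eta$ about these points, for $|v|\leq T$.
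We obtain $\log L(s+w,f)\ll\log q$ for $-\eta\leq\RE(w)\leq1$ and $|\IM w|\leq T$.

Termwise integration of the Dirichlet series shows that
\[
S_y(f)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\log L(s+w,f)\frac{y^w}{w(w+1)}\,dw.
\]
Move the part $|\IM w|\leq T$ of the path to $\RE(w)=-\eta$.
The residue at $w=0$ is $\log L(s,f)$.
The new vertical segment, the two horizontal segments, and the two remaining half-lines contribute $O(y^{-\eta}\log q)$, $O(yT^{-2}\log q)$, and $O(y/T)$, respectively.
As $y/T\leq y^{-\eta}$, the proof is complete.
\end{proof}

\section{Integral moments of the Dirichlet polynomial}\label{sec3}

\subsection{Comparison of the moments}\label{sec3.1}

Let
\[
k=\left\lfloor\frac{\beta\log q}{4\log(2Y^{\alpha+1})}\right\rfloor
\asymp\frac{\log q}{\log\log q}.
\]
For a polynomial $P$ on $\mathbb{R}^d$, let $\ell(P)$ be the sum of the absolute values of its coefficients.

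\begin{lemma}\label{lemIM}
If $P$ has degree at most $2k$, then
\[
\E_q[P(S(f))]=\E[P(S(\Theta))]+O\left(\ell(P)q^{-\beta/2}\right).
\]
\end{lemma}

\begin{proof}
The functions $a(n,\cdot)$ are linearly independent.
For a finite sum $g=\sum_{q\nmid n}g_na(n,\cdot)$, define the norm $N(g)=\sum|g_n|\tau(n)n^\alpha$.
By \eqref{eqTrace2},
\[
\E_q[g(\theta(f))]=\E[g(\Theta)]+O(N(g)q^{-\beta}).
\]
The Hecke relation $a(m,\theta)a(n,\theta)=\sum_{l\mid(m,n)}a(mn/l^2,\theta)$ holds for all $\theta$, and at $\theta=0$ it reads $\tau(m)\tau(n)=\sum_{l\mid(m,n)}\tau(mn/l^2)$.
Together these show that $N(gh)\leq N(g)N(h)$.

We have $mb(p^m,\cdot)=a(p^m,\cdot)-a(p^{m-2},\cdot)$, the last term being absent when $m=1$.
Thus $N(b(n,\cdot))\leq2n^\alpha$, and each coordinate of $S$ has norm at most $2Y^{\alpha+1}$.
A monomial of degree at most $2k$ in these coordinates therefore has norm at most $(2Y^{\alpha+1})^{2k}\leq q^{\beta/2}$.
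\end{proof}

\subsection{Proof of Proposition \ref{propTF}}\label{sec3.2}

We first bound the $2k$-th moment.
With $x=\log q$, we have $k\ll x/\log x$, and Chebyshev's estimates give
\[
\Big(k\sum_{p>x}p^{-2\sigma}\Big)^{1/2}\ll\frac{x^{1-\sigma}}{\log x}\ll\pi(x)x^{-\sigma}\leq V.
\]
Hence $\|S(\Theta)\|_{2k}\ll V$ by Lemma \ref{lemRS}.
The polynomial $|w|^{2k}$ has $\ell\leq2^k\leq q^{\beta/2}$, so Lemma \ref{lemIM} transfers its mean to the family with an error $O(1)$.
Since $V\geq2^{-\sigma}$, there is a constant $C_1$ such that
\begin{gather}\label{eqMom}
\E[|S(\Theta)|^{2k}]\leq(C_1V)^{2k}
\quad\text{and}\quad
\E_q[|S(f)|^{2k}]\leq(C_1V)^{2k}.
\end{gather}
Choose $c_1$ so small that $R\leq k/(2eC_1V)$.
In particular $R\ll k=o(\log q)$.

Let $P$ be the Taylor polynomial of $\phi$ of degree $2k-1$ at the origin.
By \eqref{eqDer}, we have $\ell(P)\leq\sum_\nu R^{|\nu|}/\nu!\leq e^{2R}$.
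Taylor's theorem and the inequality $(2k)!\geq(2k/e)^{2k}$ give
\[
|\phi(w)-P(w)|\leq\frac{(2R|w|)^{2k}}{(2k)!}
\leq\left(\frac{eR|w|}k\right)^{2k}
\leq\left(\frac{|w|}{2C_1V}\right)^{2k}
\]
for \emph{every} $w\in\mathbb{R}^d$.
By \eqref{eqMom}, the last expression has mean at most $4^{-k}$ both for $w=S(f)$ and for $w=S(\Theta)$.
Applying Lemma \ref{lemIM} to $P$, we obtain
\[
\E_q[\phi(S(f))]-\E[\phi(S(\Theta))]\ll4^{-k}+e^{2R}q^{-\beta/2}\ll\frac1{\log q}.
\]

It remains to replace $S$ by $\log L$.
By \eqref{eqDer}, $|\phi(w)-\phi(w')|\leq2\min\{1,R|w-w'|\}$.
So the replacement changes the first mean by $O(q^{-c}+R(\log q)^{-2})$, by Lemma \ref{lemDP} with $y=Y$, and the second by $O(R(\log q)^{-3})$, by \eqref{eqTail}.
Both errors are $O(1/\log q)$.
\qed

\subsection{Proof of Proposition \ref{propEM}}\label{sec3.3}

In this proof the constants may also depend on $a$.
Let $f\notin\mathcal{E}$.
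Lemma \ref{lemDP} with $y=\log q$ and the trivial bound $S_y(f)\ll y^{1/2}$ show that $\log L(s,f)\ll(\log q)^{1-\eta}$.
The same lemma with $y=Y$ gives $S(f)=\log L(s,f)+O(1)$.
Therefore $a|S(f)|\leq k$ once $q$ is large.

For $0\leq u\leq k$, the terms $u^{2j}/(2j)!$ of the series for $\cosh u$ decrease by a factor of at least $4$ at each step from $j=k$ on.
It follows that, for $a|w|\leq k$,
\[
e^{a|w|}\leq2\cosh(a|w|)\leq4P(w),
\quad\text{where}\quad
P(w)=\sum_{j=0}^k\frac{(a|w|)^{2j}}{(2j)!}.
\]
The polynomial $P$ is non-negative, and $\ell(P)\leq e^{2a}$.
By Lemma \ref{lemIM} and the last assertion of Lemma \ref{lemRS},
\[
\E_q\left[1_{f\notin\mathcal{E}}\,e^{a|\log L(s,f)|}\right]
\ll\E_q[P(S(f))]
\ll1+\sum_{j\geq1}\frac{(Cj)^j}{(2j)!}\ll1.
\]
Under GRH the set $\mathcal{E}$ is empty, and we are done.

Now let $\sigma=1$, and put $\rho=c/\log q$ with $c$ small.
By (L3), $\log L(w,f)$ is holomorphic on the disc $|w-(s+\rho)|\leq2\rho$ for every $f\in B_2(q)$.
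By (L1), its real part there is at most $\epsilon\log q+O_\epsilon(1)$ for each $\epsilon>0$.
At the center its modulus is at most $2\log\zeta(1+\rho)\ll\log\log q$.
The Borel--Carath\'eodory inequality gives $\log L(s,f)=o(\log q)$ uniformly in $f$.
Hence $\mathcal{E}$ contributes at most $\PP_q(\mathcal{E})q^{o(1)}=o(1)$.
\qed

\section{Completion of the proofs}\label{sec4}

\subsection{Proof of Theorem \ref{thmPDF}}\label{sec4.1}

By Proposition \ref{propUB}, the characteristic function of $\log L(s,\Theta)$ is integrable over $\mathbb{R}^d$.
Fourier inversion shows that $\log L(s,\Theta)$ has a continuous density, and we take $\mathcal{M}_s(\,\cdot\,,\Theta)$ to be $(2\pi)^{d/2}$ times this density.
\qed

\medskip

The characteristic function is also integrable along each coordinate axis.
Therefore each coordinate of $\log L(s,\Theta)$ has a bounded density, a fact that we use in Section \ref{sec4.3}.

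\subsection{Proof of Theorem \ref{thmMV}}\label{sec4.2}

By Lemma \ref{lemDP}, the forms outside $B_2'(q,s)$ have probability $O(q^{-c})$.
Thus, for any $\Phi$,
\begin{multline}\label{eqNorm}
\sum_{f\in B_2'(q,s)}\omega_q(f)\Phi(\log L(s,f))\\
=\left(1+O(q^{-\beta})\right)\E_q[\Phi(\log L(s,f))]+O\left(|\Phi(0)|q^{-c}\right).
\end{multline}
The right-hand side of \eqref{eqMV} is $\E[\Phi(\log L(s,\Theta))]$, so it suffices to show that $\E_q[\Phi(\log L(s,f))]$ tends to this value.

For fixed $z$, the function $\phi(w)=e^{i\langle z,w\rangle}$ satisfies \eqref{eqDer} when $q$ is large, because $R\to\infty$.
By Proposition \ref{propTF} and L\'evy's continuity theorem, $\log L(s,f)$ converges in law to $\log L(s,\Theta)$.
The limit law is absolutely continuous, so $(\mathrm{i})$ follows from the portmanteau theorem.
If $\sigma>1$, both logarithms are bounded by $2\log\zeta(\sigma)$, and $(\mathrm{ii})$ reduces to $(\mathrm{i})$.
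In case $(\mathrm{iii})$, the random variables $\Phi(\log L(s,f))$ converge in law to $\Phi(\log L(s,\Theta))$, and their second moments are bounded by Proposition \ref{propEM}.
They are thus uniformly integrable, so the limit is integrable and the means converge.
\qed

\subsection{Proof of Theorem \ref{thmDB}}\label{sec4.3}

Order $\mathbb{R}^d$ coordinatewise, and put
\[
F(x)=\PP_q(\log L(s,f)\leq x),\qquad
G(x)=\PP(\log L(s,\Theta)\leq x),\qquad
\Delta=F-G.
\]
The function $F$ is non-decreasing.
The function $G$ is Lipschitz, since the coordinates of $\log L(s,\Theta)$ have bounded densities.

Let $\xi=(\xi_1,\dots,\xi_d)$ have independent coordinates whose distribution function $H$ has the Fej\'er density
\[
H'(u)=\frac{1-\cos u}{\pi u^2}=\frac1{2\pi}\int_{-1}^1(1-|v|)e^{iuv}\,dv.
\]
Differentiating under the integral, we see that $|H^{(j)}|\leq1$ for all $j\geq0$.
Hence, for each $x\in\mathbb{R}^d$, the function
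\[
\phi(w)=\PP(w\leq x-\xi/R)=\prod_{l=1}^dH(R(x_l-w_l))
\]
satisfies \eqref{eqDer}.
By Fubini's theorem, Proposition \ref{propTF} for this function says that
\begin{gather}\label{eqSmooth}
\E[\Delta(x-\xi/R)]\ll\frac1{\log q}\ll\frac1R
\quad\text{uniformly in $x$}.
\end{gather}

We now remove the smoothing.
Let $h$ be the constant for which the event $\max_l|\xi_l|\leq h$ has probability $3/4$.
Given $x$, put $x^\pm=x\pm(h/R,\dots,h/R)$.
On this event we have $x^--\xi/R\leq x\leq x^+-\xi/R$, and the three points lie within $O(1/R)$ of each other.
As $F$ is non-decreasing and $G$ is Lipschitz, on this event
\[
\pm\Delta(x^\pm-\xi/R)\geq\pm\Delta(x)-O(1/R).
\]
On its complement, the left-hand side is at least $-\|\Delta\|_\infty$.
Taking expectations and using \eqref{eqSmooth} at $x^\pm$, we find that
\[
\tfrac34|\Delta(x)|\leq\tfrac14\|\Delta\|_\infty+O(1/R).
\]
Taking the supremum over $x$ gives $\|\Delta\|_\infty\ll1/R$.

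By inclusion and exclusion, the two laws differ by at most $2^d\|\Delta\|_\infty$ on each box $\prod_l(u_l,v_l]$.
The indicator function of any product of intervals is a pointwise limit of indicator functions of such boxes, so the same bound holds for it.
By \eqref{eqNorm}, we conclude that $D_s(q,\Theta,\omega_q)\ll1/R\ll1/R_\sigma(q)$, which is \eqref{eqDB}.
\qed

\begin{remark}\label{remSharp}
For $\sigma>1$, the same proof gives $D_s(q,\Theta,\omega_q)\ll1/\log q$.
Indeed, the error in \eqref{eqTrace2} is trivially at most $2\tau(n)$, so it is $O(\tau(n)(n^\alpha q^{-\beta})^\epsilon)$ for any $0<\epsilon\leq1$.
After decreasing $\beta$, we may therefore suppose that $\alpha<\sigma-1$ in \eqref{eqTrace2}.
The coordinates of $S$ then have norm $N$ at most $2\zeta(\sigma-\alpha)$, and Lemma \ref{lemIM} holds with
\[
k=\left\lfloor\frac{\beta\log q}{4\log(2\zeta(\sigma-\alpha))}\right\rfloor\asymp\log q.
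\]
The bounds \eqref{eqMom} hold for this $k$ because $|S|\leq2\log\zeta(\sigma)$.
Take $R=c\log q$, with $c$ so small that $R\leq k/(2eC_1V)$ and $e^{2R}\leq q^{\beta/4}$.
The rest of Section \ref{sec3.2} and all of Section \ref{sec4.3} then apply without change.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ}
H.~Bohr and B.~Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion}, Acta Math. \textbf{54} (1930), 1--35; \textbf{58} (1932), 1--55.

\bibitem{CM}
J.~Cogdell and P.~Michel, \emph{On the complex moments of symmetric power $L$-functions at $s=1$}, Int. Math. Res. Not. (2004), no.~31, 1561--1617.

\bibitem{DKN}
I.~Diakonikolas, D.~M. Kane, and J.~Nelson, \emph{Bounded independence fools degree-2 threshold functions}, Proc. 51st IEEE Symposium on Foundations of Computer Science, 2010, pp.~11--20; arXiv:0911.3389.

\bibitem{DFW}
Z.~Dong, B.~Feng, and R.~Wang, \emph{On the distribution of $L(\sigma,\chi_d)$ and $L(\sigma,\chi_p)$}, arXiv:2612.34299.

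\bibitem{Esseen}
C.-G. Esseen, \emph{Fourier analysis of distribution functions. A mathematical study of the Laplace--Gaussian law}, Acta Math. \textbf{77} (1945), 1--125.

\bibitem{GS}
A.~Granville and K.~Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. \textbf{14} (2001), no.~2, 365--397.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{HR}
J.~Hoffstein and D.~Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995), no.~6, 279--308.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, American Mathematical Society, Providence, RI, 2004.

\bibitem{KNW}
D.~M. Kane, J.~Nelson, and D.~P. Woodruff, \emph{On the exact space complexity of sketching and streaming small norms}, Proc. 21st ACM--SIAM Symposium on Discrete Algorithms, 2010, pp.~1161--1178.

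\bibitem{KM}
E.~Kowalski and P.~Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), no.~3, 503--542.

\bibitem{Lamzouri}
Y.~Lamzouri, \emph{On the distribution of extreme values of zeta and $L$-functions in the strip $\frac12<\sigma<1$}, Int. Math. Res. Not. (2011), no.~23, 5449--5503.

\bibitem{LLR}
Y.~Lamzouri, S.~Lester, and M.~Radziwi{\l\l}, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, J. Anal. Math. \textbf{139} (2019), no.~2, 453--494.

\bibitem{Lee}
Y.~Lee, \emph{Discrepancy bounds for the distribution of $L$-functions near the critical line}, arXiv:2304.03415.

\bibitem{Mine}
M.~Mine, \emph{Probability density functions attached to random Euler products for automorphic $L$-functions}, arXiv:2011.07504.

\bibitem{Nakai}
K.~Nakai, \emph{On the value distribution of the Riemann zeta-function with general shifts}, arXiv:2607.20041.

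\end{thebibliography}

\end{document}
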